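\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Spc}{\mathcal{S}\mathrm{pc}}
\newcommand{\Smaff}{\mathrm{Sm}_k^{\mathrm{aff}}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\hofib}{hofib}

\title{Affine Grassmannians as motivic loop spaces: a short proof}
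\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an isotropic reductive group over a field. Bachmann showed that the
affine Grassmannian $\Gr_G$ is motivically equivalent to the $\Gm$-loop space of
$G$, by combining the affine representability results of Asok--Hoyois--Wendt with
the resolution of the Grothendieck--Serre conjecture. We give a short proof in
which the second ingredient is replaced by loop rotation and a computation with
graded power series.
\end{abstract}

\maketitle

\section{Introduction}

The setting of this note is the $\infty$-category $\Spc(k)_*$ of pointed motivic
spaces over a field $k$. Smashing with $\Gm = (\A^1 \setminus 0, 1)$ is an
endofunctor of $\Spc(k)_*$, and we write $\Omega_\Gm$ for its right adjoint, the
$\A^1$-derived $\Gm$-loops functor. Few of its values have a known geometric
description. Bachmann \cite{bachmann} found one for isotropic reductive groups
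$G$: the loop space is the \emph{affine Grassmannian} $\Gr_G$, that is, the fpqc
sheaf on $k$-algebras associated with
\[ A \mapsto G\big(A(\!(t)\!)\big)/G\big(A[\![t]\!]\big). \]
Our purpose is to give a simpler proof of this theorem.

\subsection*{Classical analog}
Over $\C$, the space $\Gr_G(\C)$ has the homotopy type of the space of based loops
in $G(\C)$; see \cite[Chapter 8]{pressley-segal}. Based polynomial loops and the
action of $\C^\times$ by rotation of loops are basic tools in that theory. We use
the algebraic versions of both.

\subsection*{Main result}
A pointed functor $F$ from $k$-algebras to sets determines an object $\rho(F)$ of
$\Spc(k)_*$, by restriction to smooth algebras followed by motivic localisation.
Following \cite{ahw2, ahw3}, a reductive $k$-group is called \emph{isotropic} if
every almost $k$-simple factor of its derived group contains a copy of $\Gm$.

\begin{theorem*}[Bachmann; see Theorem \ref{thm:main}]
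For every field $k$ and every isotropic reductive $k$-group $G$, there is a
canonical equivalence $\Omega_\Gm G \simeq \rho(\Gr_G)$ of pointed motivic spaces.
\end{theorem*}

Like the original proof, ours starts from the results of Asok--Hoyois--Wendt,
recalled as Theorem \ref{thm:ahw}. They are its only deep input. About $\Gr_G$ we
assume two textbook facts: it classifies torsors on the affine line trivialised
away from the origin, and it is ind-projective.

\subsection*{Organisation and earlier proofs}
Section \ref{sec:loops} expresses $\Omega_\Gm G$ through polynomial loops. This
reduction is due to Bachmann. We shorten it by using based loops throughout, so
that it comes down to a product decomposition and one explicit contraction.

Section \ref{sec:grassmann} compares polynomial loops with $\Gr_G$. The difficulty
is that a point of $\Gr_G$ gives a torsor which a priori is only \'etale-locally
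trivial, whereas Theorem \ref{thm:ahw} concerns Nisnevich-locally trivial torsors.
For general isotropic $G$, Bachmann overcomes it by two applications of the
Grothendieck--Serre conjecture over fields \cite{fedorov-panin, panin}. Today one
could instead quote \v{C}esnavi\v{c}ius' description of $\Gr_G$ as a presheaf
quotient \cite[\S3]{cesnavicius}, which contains our Proposition
\ref{prop:quotient}. That description rests on the study in
\cite{cesnavicius-fedorov} of torsors on the relative projective line through the
stack $\mathrm{Bun}_G$. One could also quote Nisnevich's theorem on generically
trivial torsors \cite{nisnevich}, which uses Bruhat--Tits theory, or the results
of Florence--Gille on torsors over Laurent series fields \cite{florence-gille}.

We use none of these results. Nisnevich-local triviality can be checked on residue
fields, so only field-valued points of $\Gr_G$ matter. The orbit of such a point
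under loop rotation has a limit. This produces a $\Gm$-equivariant torsor on
$\A^2$, and the grading forces it to be constant. The argument takes about a page,
involves no roots, parabolic subgroups or cell decompositions, and is the same
over all fields. Section \ref{sec:main} puts the two steps together.

\subsection*{Sources of the argument}
What we offer is the short route; the individual statements are known. The idea of
passing to equivariant torsors on $\A^2$ is taken from Wedhorn's proof of the
classification of torsors on $\mathbb{P}^1$ \cite{wedhorn}. Lemma
\ref{lem:equivariant} is a special case of a theorem on henselian pairs of stacks
proved there using work of Alper--Hall--Rydh; we prove the case we need directly.
Limits under loop rotation are familiar from the Birkhoff stratification
\cite[Chapter 8]{pressley-segal}.

\subsection*{Language and models}
Let $\Smaff$ be the category of smooth affine $k$-schemes. We identify $\Spc(k)$
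with the $\infty$-category of $\A^1$-invariant Nisnevich sheaves of spaces on
$\Smaff$ (see \cite[\S3.3]{ahw1}), and write $L$ for the localisation functor from
presheaves of spaces to $\Spc(k)$. Thus $\rho(F) = L(F|_{\Smaff})$, and
$\Omega_\Gm G$ means $\Omega_\Gm LG$. Simplicial presheaves are regarded as
presheaves of spaces.

\subsection*{Notation}
Throughout, $k$ is a field and $G$ is a (connected) reductive $k$-group. Groups are
pointed by the identity. Torsors are right torsors for the \'etale topology; in
particular they are smooth and affine over their base. We abbreviate $F(\Spec A)$
to $F(A)$.

\section{$\Gm$-loops and polynomial loops}
\label{sec:loops}

For a presheaf of sets $F$ on $\Smaff$, let $\Sing F$ be the simplicial presheaf
$X \mapsto F(X \times \Delta^\bullet)$, where $\Delta^\bullet$ is the standard
cosimplicial affine space. The map $F \to \Sing F$ is inverted by $L$
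\cite[\S2.3]{morel-voevodsky}. We use the following result; see \cite{ahw2} for
infinite fields, and \cite[Theorem 2.4, and Theorem 2.6 for the trivial
subgroup]{ahw3} in general.

\begin{theorem}[Asok--Hoyois--Wendt] \label{thm:ahw}
Suppose that $G$ is isotropic, and let $X \in \Smaff$.
\begin{enumerate}
\item Every Nisnevich-locally trivial $G$-torsor on $X \times \A^1$ is isomorphic
  to the pullback of a $G$-torsor on $X$.
\item The canonical map $(\Sing G)(X) \to (LG)(X)$ is an equivalence.
\end{enumerate}
\end{theorem}

In those papers (2) is deduced from (1). Both parts are also used in
\cite{bachmann}.

\begin{definition}
The groups of \emph{based polynomial loops} $\Lambda^+ G \subset \Lambda G$ are the
presheaves on $\Smaff$ given by
\[ \Lambda G(A) = \{ g \in G(A[t,t^{-1}]) \mid g(1) = 1 \}, \qquad
   \Lambda^+ G(A) = \{ g \in G(A[t]) \mid g(1) = 1 \}. \]
We write $\Lambda G/\Lambda^+ G$ for the presheaf of cosets, without
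sheafification.
\end{definition}

\begin{proposition} \label{prop:loops}
If $G$ is isotropic, there are canonical equivalences of pointed presheaves of
spaces on $\Smaff$
\[ \Omega_\Gm G \xleftarrow{\ \simeq\ } \Sing \Lambda G
   \xrightarrow{\ \simeq\ } \Sing(\Lambda G/\Lambda^+ G). \]
\end{proposition}
\begin{proof}
By adjunction and Theorem \ref{thm:ahw}(2), applied to $X$ and $X \times \Gm$, we
have
\[ (\Omega_\Gm G)(X) \simeq
   \hofib\big( (\Sing G)(X \times \Gm) \xrightarrow{\ t = 1\ } (\Sing G)(X) \big), \]
naturally in $X \in \Smaff$. The strict fibre is $(\Sing \Lambda G)(X)$, and this
defines the left arrow. Multiplication $\Lambda G(A) \times G(A) \to
G(A[t,t^{-1}])$ is a natural bijection, under which evaluation at $t = 1$ becomes
the second projection. So the displayed map is the projection from a product, and
its strict fibre is also its homotopy fibre.

The right arrow, evaluated at $X$, is the quotient by a free action of the
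simplicial group $H = (\Sing \Lambda^+ G)(X)$. It is therefore a surjective Kan
fibration with fibres isomorphic to $H$ \cite[Corollary V.2.7]{goerss-jardine},
and it suffices to show that $H$ is contractible. The morphism
\[ \A^1 \times \Lambda^+ G \to \Lambda^+ G, \qquad
   (a, g(t)) \mapsto g(1 + a(t-1)) \]
is constant at $a = 0$ and is the identity at $a = 1$. Since $\Sing$ preserves
products and $0, 1$ are joined by an edge of $(\Sing \A^1)(X)$, it induces a
contraction of $H$.
\end{proof}

\section{Affine Grassmannians}
\label{sec:grassmann}

Here are the two standard facts that we need.
\begin{enumerate}
\item[(G1)] Naturally in the $k$-algebra $A$, the set $\Gr_G(A)$ is the set of
  isomorphism classes of pairs $(E, \beta)$, where $E$ is a $G$-torsor on
  $\Spec A[t]$ and $\beta$ is a section of $E$ over $\{t \ne 0\}$. The coset of
  $g \in G(A[t,t^{-1}])$ corresponds to the trivial torsor with the section
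  $g^{-1}$. This is the Beauville--Laszlo description
  \cite{beauville-laszlo}, \cite[Proposition 1.3.6 and \S1.4]{zhu}.
\item[(G2)] As a functor on $k$-algebras, $\Gr_G$ is a filtered union of projective
  $k$-schemes \cite[Theorem 1.2.2]{zhu}.
\end{enumerate}
Our goal is the following comparison.

\begin{proposition} \label{prop:quotient}
If $G$ is isotropic and $A$ is a smooth $k$-algebra, then the canonical map
\[ \Lambda G(A)/\Lambda^+ G(A) \to \Gr_G(A) \]
is a bijection.
\end{proposition}

We prepare the proof with two lemmas, in which $G$ need not be isotropic. Let $K$
be any field extension of $k$, and let $\Gm$ act on $\A^2_K = \Spec K[s,t]$ by
$c \cdot (s,t) = (cs, ct)$. A $G$-torsor on $\A^2_K$ is \emph{equivariant} if it is
equipped with a lift of this action that commutes with $G$.

\begin{lemma} \label{lem:equivariant}
Let $\E$ be an equivariant $G$-torsor on $\A^2_K$, with fibre $\E_0$ at the origin.
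Then $\E \cong \E_0 \times_K \A^2_K$ as $G$-torsors.
\end{lemma}
\begin{proof}
We must find a section of
\[ T = \Isom_G(\E_0 \times_K \A^2_K, \E) \to \A^2_K. \]
\'Etale-locally on $\A^2_K$, this is isomorphic to $G \times \A^2_K$. Hence
$T = \Spec R$ for a smooth $K[s,t]$-algebra $R$. The group $\Gm$ acts on both
torsors (diagonally on the first), and so acts on $T$ by conjugation, covering its
action on $\A^2_K$. Thus $R$ is $\Z$-graded, with $s$ and $t$ of degree $1$. The
identity of $\E_0$ is a fixed $K$-point of $T$ above the origin, so its ideal
$\m \subset R$ is homogeneous and contains $s, t$.

By smoothness, $s$ and $t$ are linearly independent in $\m/\m^2$. Complete them to
a basis by homogeneous elements $f_1, \dots, f_r \in \m$. The $\m$-adic completion
of $R$ is then the power series ring $K[\![s,t,f_1,\dots,f_r]\!]$. Setting all
$f_i$ to zero gives a homomorphism of $K[s,t]$-algebras
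\[ \sigma : R \to K[\![s,t]\!]. \]
For every $N$, the reduction of $\sigma$ modulo $(s,t)^N$ is the composite
\[ R \to R/\big(\m^N + (f_1,\dots,f_r)\big) \xleftarrow{\ \cong\ } K[s,t]/(s,t)^N, \]
in which both arrows preserve degrees. So if $f \in R$ is homogeneous of degree
$d$, then only monomials of degree $d$ occur in $\sigma(f)$. In particular
$\sigma(f)$ is a polynomial. Hence $\sigma$ takes values in $K[s,t]$, and is the
required section.
\end{proof}

\begin{lemma} \label{lem:rotation}
For every $(E, \beta) \in \Gr_G(K)$, the torsor $E$ on $\A^1_K$ is trivial.
\end{lemma}
\begin{proof}
Consider the rotation map
\[ q : \{s \ne 0\} \to \A^1_K, \qquad (s,t) \mapsto t/s. \]
The pullback $q^*(E, \beta)$ is an element of $\Gr_G(K[s,s^{-1}])$. By (G2) and the
valuative criterion of properness, it extends to an element $(\E, b)$ of
$\Gr_G(K[s])$. Thus $\E$ is a $G$-torsor on $\A^2_K$ whose restriction to the line
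$s = 1$ is $E$, and $b$ is a section of $\E$ over $\{t \ne 0\}$.

We make $\E$ equivariant. Put $B = K[c,c^{-1},s]$, and let
\[ \mu, p : \Spec B[t] = \Gm \times \A^2_K \to \A^2_K \]
be the action and the projection. Then $\mu^*(\E, b)$ and $p^*(\E, b)$ are elements
of $\Gr_G(B)$. They agree after inverting $s$, because $q\mu = qp$ there. Since $B$
is a domain and projective schemes are separated, (G2) shows that they are equal.
An isomorphism $p^*(\E, b) \cong \mu^*(\E, b)$ gives a $G$-equivariant morphism
$\Gm \times \E \to \E$ covering $\mu$, which over $\{t \ne 0\}$ is
\[ (c, b(v)g) \mapsto b(cv)g. \]
This formula satisfies the axioms of an action. As $\E$ is smooth and affine over
$\A^2_K$, the axioms hold everywhere by density.

By Lemma \ref{lem:equivariant}, we have $\E \cong \E_0 \times_K \A^2_K$. The fibre
of $\E$ at $(0,1)$ has the $K$-point $b(0,1)$, so $\E_0$ is trivial. Therefore
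$\E$ is trivial, and so is its restriction $E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quotient}]
By (G1), two elements $g, g' \in \Lambda G(A)$ have the same image if and only if
$g^{-1}g'$ lies in $G(A[t]) \cap \Lambda G(A) = \Lambda^+ G(A)$. This proves
injectivity.

Now let $(E, \beta) \in \Gr_G(A)$. Lemma \ref{lem:rotation}, applied to the residue
fields of $A$, shows that $E$ is trivial on every fibre of
$\Spec A[t] \to \Spec A$. So $E$ has a section over the residue field of every
point $y \in \Spec A[t]$. Since $E$ is smooth, this section lifts to the
henselisation at $y$ \cite[Th\'eor\`eme 18.5.17]{ega}, and hence to a Nisnevich
neighbourhood of $y$. Thus $E$ is Nisnevich-locally trivial.

By Theorem \ref{thm:ahw}(1), $E$ is pulled back from a torsor on $\Spec A$. That
torsor is isomorphic to $E|_{t=1}$, which has the section $\beta|_{t=1}$. So $E$ is
trivial, and $(E, \beta)$ is the image of some $g \in G(A[t,t^{-1}])$. It is then
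also the image of $g \cdot g(1)^{-1} \in \Lambda G(A)$.
\end{proof}

\section{Main result}
\label{sec:main}

We point $\Gr_G$ by the coset of the identity.

\begin{theorem} \label{thm:main}
For every field $k$ and every isotropic reductive $k$-group $G$, there are
canonical equivalences
\[ \Omega_\Gm G \simeq \Sing(\Gr_G|_{\Smaff}) \simeq \rho(\Gr_G) \]
in $\Spc(k)_*$, natural in $G$.
\end{theorem}
\begin{proof}
Propositions \ref{prop:loops} and \ref{prop:quotient} give equivalences of pointed
presheaves of spaces
\[ \Omega_\Gm G \simeq \Sing(\Lambda G/\Lambda^+ G) \cong \Sing(\Gr_G|_{\Smaff}). \]
The left side is a motivic space, hence so is the right side. The map
$\Gr_G|_{\Smaff} \to \Sing(\Gr_G|_{\Smaff})$ is inverted by $L$, so it identifies
its target with $\rho(\Gr_G)$. Every map used is pointed and natural in $G$.
\end{proof}

\begin{remark}
Isotropy enters only through Theorem \ref{thm:ahw}. Outside that theorem,
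reductivity is used only through (G2) and the fact that $G$ is smooth and affine.
The equivalence is the one constructed in \cite{bachmann}: both are induced by the
maps from based polynomial loops to $\Omega_\Gm G$ and to $\Gr_G$.
\end{remark}

\end{document}
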